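\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[The range of thresholds for diameter 2: a short proof]
{A short proof of the range of thresholds for diameter 2 in random Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Form a random Cayley graph of a group of order $N$ by taking each element as a
generator with probability $\sqrt{t\log N/N}$. For many families of groups the
diameter drops to $2$ as $t$ passes a threshold $c$. Christofides and Markstr\"om
showed that the possible thresholds are the points of $[1/4,4/3]$ and the numbers
$4n/(3n-1)$, where $n$ is a positive integer.

We give a short, self-contained proof of their theorem. It uses no correlation
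inequality, no estimates for symmetric groups and no classification of groups with
many involutions.
\end{abstract}

\maketitle

\section{Introduction}

For a subset $S$ of a finite group $G$, the Cayley graph $\Gamma(G;S)$ joins two
distinct elements $g,h\in G$ whenever $hg^{-1}\in S\cup S^{-1}$. If $S$ contains
each element of $G$ independently with probability $p$, we obtain the random graph
model $\mathcal{G}(G,p)$.

A \emph{family} is a sequence $(G_k)$ of finite groups whose orders tend to
infinity. We usually write $G=G_k$ and $N=|G|$, and all limits are taken as
$k\to\infty$. Throughout,
\[ p=\sqrt{\frac{t\log N}{N}} \]
for a constant $t>0$. A number $c$ is the \emph{threshold for diameter 2} of the
family if, with high probability, $\Gamma\in\mathcal{G}(G,p)$ has diameter greater
than $2$ when $t<c$ and at most $2$ when $t>c$. Enlarging $S$ cannot increase the
diameter, so the first conclusion extends to all smaller $p$ and the second to all
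larger $p$.

Christofides and Markstr\"om showed in~\cite{CM1} that every threshold lies in
$[1/4,2]$, and in~\cite{CM2} they determined which values occur. Our purpose is to
give a simpler proof of the second result.

\begin{theorem}[Christofides and Markstr\"om~\cite{CM2}]\label{Main}
A number $c\in[1/4,2]$ is the threshold for diameter 2 of some family of groups if
and only if $c\leqslant 4/3$ or $c=\frac{4n}{3n-1}$ for a positive integer $n$.
\end{theorem}

The theorem is the union of the three statements below. Here $D_{2q}$ is the
dihedral group of order $2q$. For a prime $q\equiv3\pmod 4$, we write $Q_q$ for
the group of maps $u\mapsto au+b$ of $\F_q$ in which $a$ is a non-zero square.

\begin{theorem}\label{Low}
Every $c\in[1/4,1]$ is the threshold of a family of groups of the form
$(C_2)^m\times Q_q$.
\end{theorem}

\begin{theorem}\label{Middle}
Every $c\in[1,4/3]$ is the threshold of a family of groups of the form
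$(C_2)^m\times D_{2q}$.
\end{theorem}

\begin{theorem}\label{High}
For each positive integer $n$, the family $((C_2)^k\times D_{4n})_k$ has threshold
$\frac{4n}{3n-1}$. No other number greater than $4/3$ is the threshold of a family.
\end{theorem}

The proof in~\cite{CM2} rests on a threshold criterion for arbitrary families. One
half of that criterion needs a correlation estimate and a greedy selection of
nearly independent events. The other needs Janson's inequality and a table of 24
patterns of relations between two group elements. The criterion is then evaluated
in four separate cases, using bounds on square roots in symmetric groups and Wall's
classification~\cite{Wall} of groups consisting mostly of involutions. More
recently, Christofides, Markstr\"om and Savvidou~\cite{CMS} shortened the arguments
of~\cite{CM1} and extended them to larger diameters, and Zhi~\cite{Zhi} found the
critical window for abelian groups of odd order. Their results do not describe the
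set of thresholds, and we know of no earlier proof of Theorem~\ref{Main} besides
the original.

Three things shorten the argument. First, we look for distant vertices only in a
central subgroup containing no non-trivial square. The relevant graphs are then
edge-disjoint, so one elementary estimate gives both moments as well as the upper
bound. Second, for small thresholds we start from groups of odd order, where the
analysis of relations reduces to the injectivity of squaring. Third, all that we
need about groups with many involutions follows from one count over cosets, which
we give in full.

Several ingredients are borrowed. The dependency graphs and the use of the first
two moments come from~\cite{CM1,CM2}. Interpolation by factors $C_2$, the dihedral
examples and the role of the proportion of involutions come from~\cite{CM2}. The
groups $Q_q$ are used in~\cite{CMS} to attain the smallest threshold.
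Lemma~\ref{Independent} is a standard consequence of the inequalities of Kleitman
and Janson (see~\cite{AS}), which are applied directly to the dependency graphs
in~\cite{CMS}. We prove it by conditioning on one edge at a time, in the manner of
Boppana and Spencer~\cite{BS} and of~\cite[Section~3]{CM2}. The values in
Lemma~\ref{Involutions} go back to Miller~\cite{Miller} and Wall~\cite{Wall}, and
the coset count follows the method of Liebeck and MacHale~\cite{LM}.

Section~2 introduces the dependency graphs and states a lower and an upper bound.
These are proved in Sections~3 and~4, and Section~5 deduces
Theorems~\ref{Low}--\ref{High} from them.

\section{The dependency graphs and their average degrees}

As in~\cite{CM2}, an \emph{involution} is any solution of $y^2=1$, including the
identity. Let $\alpha(G)$ be the proportion of involutions in $G$. For $x\neq1$,
let $B_x$ be the event that the distance from $1$ to $x$ in $\Gamma(G;S)$ exceeds
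$2$, and let $X$ be the number of these events that occur. By vertex-transitivity,
the diameter is at most $2$ exactly when $X=0$.

For $x\neq 1$, the \emph{dependency graph} $\Gamma_x$ has vertex set $G$, and joins
$y$ to $w$ when $x$ is one of the products $y^{\pm1}w^{\pm1}$,
$w^{\pm1}y^{\pm1}$. The signs are chosen independently, and loops are allowed.
Solving for $w$ shows that the neighbours of $y$ are
\begin{equation}\label{Eight}
xy,\quad xy^{-1},\quad x^{-1}y,\quad x^{-1}y^{-1},\quad
yx,\quad y^{-1}x,\quad yx^{-1},\quad y^{-1}x^{-1}.
\end{equation}
The degree of $y$ is the number of distinct elements in this list, and
$d(x)=d_G(x)$ denotes the average degree of $\Gamma_x$. A set is
\emph{independent} in a graph if it contains no edge and no vertex with a loop. We
record three observations.

\begin{itemize}
\item[(O1)] $B_x$ occurs exactly when $x,x^{-1}\notin S$ and $S$ is independent in
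$\Gamma_x$. Indeed, these conditions say that $x$ is not a product of one or two
elements of $S\cup S^{-1}$.
\item[(O2)] All degrees lie between $1$ and $8$. If $y$ has degree $1$, then
comparing $xy$ with $x^{-1}y$, $xy^{-1}$ and $yx$ gives $x^2=y^2=1$ and $xy=yx$.
In particular, $d(x)\geqslant2-\alpha(G)$.
\item[(O3)] If $G=(C_2)^m\times H$, then $\alpha(G)=\alpha(H)$. Also
$d_G((z,h))=d_H(h)$ for $h\neq1$, since the eight products in~\eqref{Eight} have
the same first coordinate.
\end{itemize}

Call a subgroup $Z$ of $G$ \emph{square-avoiding} if it is central and no element
of $Z\setminus\{1\}$ is the square of an element of $G$. An example is the first
factor of $(C_2)^m\times H$. Our two bounds are as follows.

\begin{theorem}\label{Lower}
Suppose that $\alpha(G)\to\alpha$ and that $G$ has a square-avoiding subgroup $Z$
of order $N^{\theta+o(1)}$. If $t<2\theta/(2-\alpha)$, then $X>0$ with high
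probability.
\end{theorem}

\begin{theorem}\label{Upper}
In any family, $\Pr(B_x)\leqslant(1+o(1))N^{-td(x)/2}$ uniformly over $x\neq1$.
\end{theorem}

Both come from one estimate.

\begin{lemma}\label{Independent}
Let $F$ be a loopless graph on a subset of $G$, with $e(F)$ edges and maximum
degree at most $16$. Then, uniformly in $F$,
\[ \Pr(S\text{ is independent in }F)=(1+o(1))\exp(-p^2e(F)). \]
\end{lemma}

\begin{proof}
Insert the edges of $F$ one at a time. Let $F'$ be the graph built so far and let
$uv$ be the next edge. Let $U$ consist of $u$, $v$ and their neighbours in $F'$, so
that $|U|\leqslant32$. Write $I$ for the event that $S$ is independent in $F'$, and
$J$ for the event that $S\setminus U$ is independent in $F'$.

Then $I\subseteq J$, and the event $J$ is independent of $S\cap U$. Moreover, if
$J$ holds and $S\cap U$ is either $\emptyset$ or $\{u,v\}$, then $I$ holds. Hence
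\begin{gather*}
(1-p)^{32}\Pr(J)\leqslant\Pr(I)\leqslant\Pr(J),\\
p^2(1-p)^{32}\Pr(J)\leqslant\Pr(I\text{ and }u,v\in S)\leqslant p^2\Pr(J).
\end{gather*}
Dividing gives $\Pr(u,v\in S\mid I)=p^2+O(p^3)$, with an absolute implied constant.
So inserting $uv$ multiplies the probability of independence by
$\exp(-p^2+O(p^3))$. There are at most $8N$ edges and $Np^3\to0$, which proves the
lemma.
\end{proof}

\section{Proof of Theorem~\ref{Lower}}

Each $z\in Z$ satisfies $z^2=1$, because $z^2$ is a square lying in $Z$. Since $z$
is also central, for $z\neq1$ the neighbourhood of $y$ in $\Gamma_z$ is
$\{zy,zy^{-1}\}$. Thus $d(z)=2-\alpha(G)$.

For fixed $y$, the sets $\{zy,zy^{-1}\}$ with $z\in Z$ are pairwise disjoint.
Indeed, if $zy^a=wy^b$ with $z,w\in Z$ and $a,b\in\{1,-1\}$, then
$w^{-1}z=y^{b-a}$ is a square lying in $Z$, so $z=w$. Hence the graphs $\Gamma_z$
with $z\in Z\setminus\{1\}$ are edge-disjoint. Taking $w=1$ shows that they have no
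loops.

Let $I_z$ be the event that $S$ is independent in $\Gamma_z$, and put
$\rho=N^{-t(2-\alpha(G))/2}$. Lemma~\ref{Independent}, applied to $\Gamma_z$ and to
$\Gamma_z\cup\Gamma_w$, gives
\[ \Pr(I_z)=(1+o(1))\rho,\qquad \Pr(I_z\cap I_w)=(1+o(1))\rho^2 \]
uniformly over distinct $z,w\in Z\setminus\{1\}$. By (O1), $B_z$ is the event that
$z\notin S$ and that $S\setminus\{z\}$ is independent in $\Gamma_z$. Therefore
$B_z\subseteq I_z$ and $\Pr(B_z)\geqslant(1-p)\Pr(I_z)$.

Let $Y\leqslant X$ count the $z\in Z\setminus\{1\}$ for which $B_z$ occurs. We have
shown that
\[ \E Y=(1+o(1))(|Z|-1)\rho=N^{\theta-t(2-\alpha)/2+o(1)}\to\infty \]
and that $\E[Y(Y-1)]\leqslant(1+o(1))(\E Y)^2$. So $\Var(Y)=o((\E Y)^2)$, and
Chebyshev's inequality gives $Y>0$ with high probability. \qed

\section{Proof of Theorem~\ref{Upper}}

Suppose that $\ell$ vertices of $\Gamma_x$ carry loops, and delete them to obtain a
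graph $F$. Each deletion lowers the sum of the degrees by at most $16$, so
$e(F)\geqslant d(x)N/2-8\ell$. For $B_x$ to occur, $S$ must miss the deleted
vertices and be independent in $F$. These two conditions concern disjoint sets of
elements, so Lemma~\ref{Independent} gives
\[ \Pr(B_x)\leqslant(1+o(1))\bigl((1-p)e^{8p^2}\bigr)^{\ell}N^{-td(x)/2}. \]
Finally, $(1-p)e^{8p^2}\leqslant e^{8p^2-p}\leqslant1$ once $p\leqslant1/8$. \qed

\section{Proofs of Theorems~\ref{Low}--\ref{High}}

The two intervals are obtained from the same construction.

\begin{lemma}\label{Interpolate}
Let $\delta>0$. Let $(H_k)$ be a family with $\alpha(H_k)\to\alpha$ and with
$d_{H_k}(h)\geqslant\delta-o(1)$ uniformly over $h\neq1$. If
$2/\delta\leqslant c\leqslant2/(2-\alpha)$, then $c$ is the threshold of
$((C_2)^{m_k}\times H_k)_k$ for suitable integers $m_k$.
\end{lemma}

\begin{proof}
Put $\theta=c(2-\alpha)/2\in(0,1]$. Take
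$m_k=\lceil\frac{\theta}{1-\theta}\log_2|H_k|\rceil$ if $\theta<1$, and $m_k=|H_k|$
if $\theta=1$. Then $Z=(C_2)^{m_k}$ is a square-avoiding subgroup of
$G=Z\times H_k$ of order $N^{\theta+o(1)}$, and $\alpha(G)\to\alpha$. For $t<c$,
Theorem~\ref{Lower} gives $X>0$ with high probability.

For $t>c$, sum the bound of Theorem~\ref{Upper}, using (O2) for $x\in Z$ and (O3)
for $x\notin Z$. This gives
\[ \E X\leqslant N^{\theta-t(2-\alpha)/2+o(1)}+N^{1-t\delta/2+o(1)}\to0, \]
so $X=0$ with high probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Low}]
Let $q\to\infty$ through the primes congruent to $3$ modulo $4$. The order
$q(q-1)/2$ of $Q_q$ is odd. So squaring is injective on $Q_q$, and
$\alpha(Q_q)\to0$.

We claim that if $x,y\in Q_q$ do not commute, then the eight products
in~\eqref{Eight} are distinct. Suppose that two of them agree. After inverting $x$
or $y$ and interchanging them as necessary, we may assume that one of the two is
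$xy$. The other is then not $yx$.
\begin{itemize}
\item If it is $xy^{-1}$, $x^{-1}y$ or $x^{-1}y^{-1}$, then $y^2=1$, $x^2=1$ or
$x^2=y^{-2}$ respectively.
\item If it is $y^{-1}x$, $yx^{-1}$ or $y^{-1}x^{-1}$, then $(xy)^2$ equals $x^2$,
$y^2$ or $1$ respectively.
\end{itemize}
Injectivity of squaring now gives $y=1$, $x=1$ or $x=y^{-1}$. So $x$ and $y$
commute, a contradiction.

The maps $u\mapsto au+b$ and $u\mapsto a'u+b'$ commute exactly when
$(a-1)b'=(a'-1)b$. For $(a,b)\neq(1,0)$ this is a non-trivial linear equation in
$(a',b')$. So each $x\neq1$ commutes with at most $q$ elements, and the claim gives
$d(x)\geqslant8(1-\frac{2}{q-1})$. Apply Lemma~\ref{Interpolate} with $\alpha=0$
and $\delta=8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Middle}]
Let $q\to\infty$ through the odd integers. The involutions of $D_{2q}$ are the
identity and the $q$ reflections, and a reflection commutes only with itself and
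the identity. By (O2), each $\Gamma_x$ therefore has at most two vertices of degree
$1$, so $d(x)\geqslant2-1/q$. Apply Lemma~\ref{Interpolate} with $\alpha=1/2$ and
$\delta=2$.
\end{proof}

The gaps above $4/3$ are explained by the next lemma.

\begin{lemma}\label{Involutions}
Let $G$ be a finite group with $\alpha(G)>1/2$. Then
$\alpha(G)=\frac12+\frac1{2n}$ for a positive integer $n$, and $G$ has a
square-avoiding subgroup whose index is bounded in terms of $n$ alone.
\end{lemma}

\begin{proof}
Let $A$ be maximal among the subgroups consisting of involutions. Such a subgroup
is abelian. Let $r$ be its index, and let $\beta_1,\dots,\beta_{r-1}$ be the
proportions of involutions in the right cosets other than $A$.

Suppose that the $i$-th coset contains an involution $g_i$. For $a\in A$, the
element $ag_i$ is an involution exactly when $a$ commutes with $g_i$. These
elements $a$ form a subgroup $A_i$ of $A$, and $\beta_i=|A_i|/|A|$. We have
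$A_i\neq A$, since otherwise $A\cup Ag_i$ would be a larger subgroup consisting of
involutions. As $|A|$ is a power of $2$, every $\beta_i$ therefore lies in
$\{0\}\cup\{\frac12,\frac14,\frac18,\dots\}$.

Counting involutions by cosets gives $r\alpha(G)=1+\sum_i\beta_i$, that is,
\[ r\Bigl(\alpha(G)-\frac12\Bigr)
   =\frac12-\sum_{i=1}^{r-1}\Bigl(\frac12-\beta_i\Bigr). \]
The left side is positive, and every non-zero term of the sum is at least $1/4$. So
at most one $\beta_i$ differs from $1/2$. The right side equals this exceptional
$\beta_i$ if there is one, and equals $1/2$ otherwise. Being positive, it is
$2^{-s}$ for an integer $s\geqslant1$, and $\beta_i\geqslant2^{-s}$ for all $i$.
Thus $\alpha(G)=\frac12+\frac1{2n}$ with $n=2^{s-1}r$.

Since no $\beta_i$ is zero, all the $g_i$ exist, and together with $A$ they
generate $G$. Hence $W=A\cap A_1\cap\dots\cap A_{r-1}$ is central. Its index in $G$
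is at most $r2^{s(r-1)}\leqslant K$, where $K=(2n)^n$. Squaring is constant on each
coset of $W$, so $G$ has at most $K$ squares. Regard $W$ as a vector space over
$\F_2$. The squares lying in $W$ span a subspace of dimension at most $K$. Any
complement of this subspace in $W$ is square-avoiding and has index at most $K2^K$
in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{High}]
Consider first any family for which $\alpha(G)$ tends to a limit $\alpha$.
Theorem~\ref{Upper} and (O2) give $\E X\leqslant N^{1-t(2-\alpha)/2+o(1)}$, so
\begin{equation}\label{Universal}
X=0\text{ with high probability whenever }t>\frac{2}{2-\alpha}.
\end{equation}
Suppose in addition that $\alpha>1/2$. The numbers $\frac12+\frac1{2n}$ accumulate
only at $\frac12$. So by Lemma~\ref{Involutions} there is a fixed $n$ such that,
for all large $k$, we have $\alpha(G)=\alpha=\frac12+\frac1{2n}$ and $G$ has a
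square-avoiding subgroup of bounded index. By~\eqref{Universal} and
Theorem~\ref{Lower} with $\theta=1$, the family has threshold
\[ \frac{2}{2-\alpha}=\frac{4n}{3n-1}. \]
This applies to $((C_2)^k\times D_{4n})_k$, because $D_{4n}$ has $2n+2$
involutions.

Now let an arbitrary family have threshold $c>4/3$. Pass to a subsequence along
which $\alpha(G)$ tends to some $\alpha$. The threshold is still $c$,
so~\eqref{Universal} gives $c\leqslant2/(2-\alpha)$. Hence $\alpha>1/2$, and the
previous paragraph shows that $c=\frac{4n}{3n-1}$ for some $n$.
\end{proof}

This completes the proof of Theorem~\ref{Main}.

\section{Conclusion and open problems}

The argument bypasses the general criterion of~\cite[Theorem~2.1]{CM2} and does not
reprove it. Below $1$, it also realises the thresholds by different families from
those of~\cite{CM2}. Above $4/3$, it identifies all the families. Indeed, applying
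the last proof to every subsequence along which $\alpha(G_k)$ converges shows that
$(G_k)$ has threshold $\frac{4n}{3n-1}$ exactly when
$\alpha(G_k)=\frac12+\frac1{2n}$ for all large $k$.

For a fixed diameter $d\geqslant3$ and $p^d=t\log N/N^{d-1}$, the smallest and
largest thresholds are $2^{-d}$ and $d!$ by~\cite{CMS}. We do not know the full set
of values that occur between them.

\begin{thebibliography}{9}

\bibitem{AS}
N.~Alon and J.~H. Spencer, \emph{The Probabilistic Method}, 3rd ed., Wiley, 2008.

\bibitem{BS}
R.~Boppana and J.~Spencer, A useful elementary correlation inequality,
\emph{J. Combin. Theory Ser. A} \textbf{50} (1989), 305--307.

\bibitem{CM1}
D.~Christofides and K.~Markstr\"om, The thresholds for diameter 2 in random Cayley
graphs, \emph{Random Structures Algorithms} \textbf{45} (2014), 218--235.
arXiv:1108.3547.

\bibitem{CM2}
D.~Christofides and K.~Markstr\"om, The range of thresholds for diameter 2 in
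random Cayley graphs, \emph{European J. Combin.} \textbf{35} (2014), 141--154.
arXiv:1202.6673.

\bibitem{CMS}
D.~Christofides, K.~Markstr\"om and C.~Savvidou, Diameter thresholds of random
Cayley graphs, preprint, 2026. arXiv:2605.29457.

\bibitem{LM}
H.~Liebeck and D.~MacHale, Groups with automorphisms inverting most elements,
\emph{Math. Z.} \textbf{124} (1972), 51--63.

\bibitem{Miller}
G.~A. Miller, Groups containing a relatively large number of operators of order
two, \emph{Bull. Amer. Math. Soc.} \textbf{25} (1919), 408--413.

\bibitem{Wall}
C.~T.~C. Wall, On groups consisting mostly of involutions,
\emph{Proc. Cambridge Philos. Soc.} \textbf{67} (1970), 251--262.

\bibitem{Zhi}
Y.~Zhi, Exact diameter windows for random Cayley graphs on odd-order abelian
groups, preprint, 2026. arXiv:2609.28573.

\end{thebibliography}

\end{document}
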